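\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\mult}{{\rm mult}}
\newcommand{\dv}{{\rm div}}
\newcommand{\ord}{{\rm ord}}

\title[Links which determine the multiplicity]{Links which determine the multiplicity\\ of normal surface singularities}
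\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, multiplicity, links of singularities, geometric genus, minimally elliptic singularities, base points}
\subjclass[2020]{Primary 32S05, 32S25, 32S50; Secondary 14B05, 14J17}

\begin{abstract}
We prove a converse to the multiplicity theorems of Artin and Laufer: a numerically Gorenstein resolution graph determines the multiplicity only if it is ADE or minimally elliptic. For an arbitrary graph we show that if the multiplicity is independent of the analytic structure, then so is the geometric genus, and we compute both.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{When is the multiplicity topological?}
Let $(X,o)$ be a complex normal surface singularity. Its oriented link carries the same information as a good resolution graph $\Gamma$, up to blow ups \cite{Neu}. We say that $\Gamma$ {\it determines the multiplicity} if $\mult(X,o)$ is the same for all singularities with graph $\Gamma$. Which graphs have this property?

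Two classical families do. Let $Z$ be the fundamental cycle. Artin proved that $\mult(X,o)=-Z^2$ for rational singularities \cite{Artin}, and Laufer proved that $\mult(X,o)=\max\{2,-Z^2\}$ for minimally elliptic ones \cite{La77}. Other graphs do not: one integral homology sphere supports the multiplicities $3$, $4$ and $6$ \cite{NO,NNM}.

Later work obtained formulae by restricting the analytic structure. This was done for Gorenstein elliptic singularities \cite{weakly}, splice quotients \cite{NCL}, suspensions \cite{MN} and Newton non-degenerate germs \cite{BN}. (Zariski's question, which uses the embedded topology of a hypersurface, has a positive answer in families of isolated singularities \cite{FP}, while a counterexample to the general statement was recently announced \cite{OAI}.) The work closest to ours is that of Nagy and N\'emethi \cite{NNM}; see also \cite{NNII,Nagy}. They compute the multiplicity of the {\it generic} analytic structure on a rational homology sphere link. Here we compare {\it all} analytic structures on a given graph, and we allow cycles in the graph and curves of any genus.

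\subsection{}
For numerically Gorenstein graphs, the theorems of Artin and Laufer turn out to cover every case. These graphs include those of all hypersurfaces and complete intersections, and those of all integral homology sphere links.

\begin{theorem}\label{th:A}
The graph of a (non-smooth) numerically Gorenstein singularity determines the multiplicity if and only if the singularity is a rational double point or minimally elliptic.

In particular, every normal Gorenstein surface singularity with $p_g\geq 2$ has the same oriented link as a normal singularity of different multiplicity.
\end{theorem}

Among the remaining graphs there are positive cases with arbitrarily large $p_g$; see section \ref{s:ex}. They all obey the following theorem, from which Theorem \ref{th:A} is deduced. Here $\chi$ is the Riemann--Roch expression.

\begin{theorem}\label{th:B}
Let $\Gamma$ be any resolution graph which determines the multiplicity. Then it also determines the geometric genus. More precisely, every resolution $\tX\to X$ with graph $\Gamma$ satisfies
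\[
H^1(\tX,\cO_{\tX}(-Z))=0,\qquad p_g(X,o)=1-\chi(Z),\qquad \mult(X,o)=-(Z,Z+N).
\]
Here $N$ is the coefficientwise maximum of the cycles $l>0$ with $\chi(Z+l)=\chi(Z)+1$, and $N=0$ if there is no such cycle.
\end{theorem}

For rational homology spheres the last expression agrees with the generic value found in \cite{NNM}.

\subsection{}
Theorem \ref{th:crit} gives three further necessary conditions, which involve only the finitely many cycles below $Z$. They are also sufficient if $Z$ is reduced, or if $(Z,N)=0$. In particular, we characterize all graphs on which Artin's formula holds for every analytic structure (Corollary \ref{cor:Artin}). For a general graph satisfying the three conditions, the problem is reduced to whether two explicit base loci can meet. For this last point we have a sufficient numerical test, but not a necessary and sufficient one.

\subsection{}
The main difficulty is that $p_g$ may jump in a topologically constant family of resolutions. The singularities then do not form a flat family, and semicontinuity of the multiplicity is not available. We therefore compare pairs of structures which differ by the regluing of a single bidisc. The regluing either preserves a chosen function or $2$-form, or cuts a space of sections down to a known hyperplane.

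The use of regluings, measured by Laufer's residue pairing \cite{La72}, is taken from \cite{NNII,NNM}. The plumbings we start from are in essence those of Winters \cite{Wi} and Popescu-Pampu \cite{PP}. Lemma \ref{lem:CFHR} is the duality argument of \cite{CFHR}; compare also R\"ohr's vanishing theorem \cite{Ro}.

\subsection{}
Section \ref{s:prel} fixes notation. Section \ref{s:res} introduces the numerical conditions and states the results in full. Section \ref{s:glue} constructs and modifies analytic structures. Sections \ref{s:1}--\ref{s:3} prove the three parts of Theorem \ref{th:tech}, and section \ref{s:crit} derives the other statements. Section \ref{s:ex} gives examples.

\section{Preliminaries}\label{s:prel}

\subsection{The resolution}
Let $\Gamma$ be a connected negative definite graph with genus decorations. A {\it structure} on $\Gamma$ is a germ of smooth surface $\tX$ along a simple normal crossing curve $E=\bigcup_vE_v$ with dual graph $\Gamma$. By Grauert's criterion it resolves a normal germ $(X,o)$, whose maximal ideal is denoted by $\m$. We write $\cO=\cO_{\tX}$. Whether $\Gamma$ determines the multiplicity is unaffected by blowing up $\Gamma$. For the standard facts in \ref{ss:top} and \ref{ss:an} see \cite{NBook,Reid}.

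\subsection{Topological invariants}\label{ss:top}
Let $L$ be the lattice of integral cycles $l=\sum l_vE_v$, with its intersection form and its natural partial order. We write $|l|$ for the support, $\wedge$ and $\vee$ for the coefficientwise minimum and maximum, and $l^+=l\vee0$. Set
\[
\cS=\{A\in L:(A,E_v)\leq0\text{ for all }v\}.
\]
This set is closed under $\wedge$, and $Z$ is its smallest nonzero element. Under a blow up, $Z$ pulls back to the new fundamental cycle. If $A<A'$ are in $\cS$, then $-A^2<-A'^2$.

Let $K$ be the canonical class, and put
\[
\chi(l)=-(l,l+K)/2,\qquad \chi_A(l)=\chi(A+l)-\chi(A)=\chi(l)-(A,l).
\]
For $l>0$, the number $\chi_A(l)$ is the Euler characteristic of $\cO_l(-A)$.

\subsection{Analytic invariants}\label{ss:an}
Throughout, $\cL=\cO(-Z)$. We have $H^0(\cL)=\m$ and $H^0(\cO_Z)=\C$, hence
\begin{equation}\label{eq:pg}
p_g=1-\chi(Z)+h^1(\cL).
\end{equation}
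A {\it base point} of a line bundle is any common zero of its global sections; it may lie on a fixed component.

Let $f,g\in\m$ be a system of parameters, and put $I(f,g)=\dim\cO_{X,o}/(f,g)$. If $B\subset\tX$ is the strict transform of $\{f=0\}$, then $I(f,g)=B\cdot\dv(g)$. One has $\mult(X,o)\leq I(f,g)$, with equality for a general pair. (`General' refers to a sufficiently large finite dimensional subspace of $\m$.) By \cite{Wa}, the maximal ideal cycle satisfies
\begin{equation}\label{eq:Wa}
\mult(X,o)\geq-Z_{max}^2,\quad\text{with equality exactly when $\cO(-Z_{max})$ has no base point.}
\end{equation}

By the generalized Grauert--Riemenschneider theorem, $H^1(\cO(-A))=0$ whenever $(A+K,E_v)\leq0$ for all $v$. We fix a large cycle $\Lambda$ with $(\Lambda+K,E_v)\leq0$ for all $v$. Then, on every structure, $\m\to H^0(\cL|_\Lambda)$ is onto and $H^1(\cL)=H^1(\cL|_\Lambda)$.

\subsection{Polar parts and duality}\label{ss:dual}
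Fix $A\in L$. A {\it polar part} relative to $A$ is a section, defined off a finite subset of $E$, of
\[
\Omega^2(A+l)/\Omega^2(A)=\omega_l(A)
\]
for some $l\geq0$. The smallest such $l$ is its {\it pole}.

Let $W\subset\tX$ be a finite subscheme supported on $E$. Let $\cD_A(W)$ be the space of polar parts $\eta$ on $E\setminus|W|$ such that $\cI_W\eta$ extends over $E$. The dualizing sheaf $\omega_l$ has no sections with finite support. Hence Serre duality identifies $H^1(\cI_W\cO_l(-A))^*$ with the elements of $\cD_A(W)$ whose pole is $\leq l$. Taking $l$ large gives $H^1(\cI_W\cO(-A))^*=\cD_A(W)$. Also
\begin{equation}\label{eq:len}
\dim\cD_A(W)-\dim\cD_A(\emptyset)={\rm length}\,W-{\rm rank}\big(H^0(\cO(-A))\to\cO_W(-A)\big).
\end{equation}

We write $\cD(W)=\cD_Z(W)$. Let $P(W)$ be the largest pole of an element of $\cD(W)$; it is the pole of a general element. Note that $P(\emptyset)\leq P(W)$.

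\begin{lemma}\label{lem:P}
If all sections of $\cL$ vanish on $W$, then $W$ is a subscheme of $P=P(W)$, and all sections of $\cL|_P$ vanish on $W$.
\end{lemma}
\begin{proof}
Restriction to $P$ changes neither $h^1(\cI_W\cL)$ nor $h^1(\cL)$. By \eqref{eq:len} their difference is ${\rm length}\,W$. Computed on $P$, it is ${\rm length}(W\cap P)$ minus the rank of $H^0(\cL|_P)\to\cL|_{W\cap P}$.
\end{proof}

\section{Numerical conditions on the graph}\label{s:res}

\subsection{Tight cycles}
Call $A\in L$ {\it dominant} if $\chi_A(l)\geq1$ for all $l>0$. Taking $l=E_v$ shows that then $A\in\cS$. If $Z$ is dominant, call $l>0$ {\it tight} if $\chi_Z(l)=1$. There are finitely many tight cycles, and their supports are connected. Let $N_1,\dots,N_r$ be the maximal ones.

\begin{lemma}\label{lem:N}
Assume that $Z$ is dominant. Then the $|N_i|$ are pairwise disjoint, each $Z+N_i$ is dominant, and $N_i\leq Z$.
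\end{lemma}
\begin{proof}
For tight $l,l'$ and $d=l\wedge l'$ we have $\chi_Z(l\vee l')=2-\chi_Z(d)-(l-d,l'-d)$. So $l\vee l'$ is tight whenever the supports meet. By maximality, $\chi_{Z+N_i}(l)=\chi_Z(N_i+l)-1\geq1$ for $l>0$.

Finally suppose that $d=(N_i-Z)^+>0$. Then $(N_i\wedge Z,d)\leq(Z,d)\leq0$. Hence $\chi_Z(N_i)\geq\chi_Z(N_i\wedge Z)+\chi_Z(d)\geq2$, which is false.
\end{proof}

Thus the cycle of Theorem \ref{th:B} is $N=\sum N_i$. We put $e=-(Z,Z+N)$.

\subsection{Special and pointed cycles}
Let $A\in L$ and $l>0$. We call $l$ {\it $A$-special} if
\[
(K+l+A,E_u)\geq0\quad\text{for all }E_u\subset|l|.
\]
We call $l$ {\it $A$-pointed at $v$} if $l_v=1$, $(K+l+A,E_v)=-1$, and the above inequality holds for the other components of $|l|$.

In both cases $(l-Z)^+$ is zero or $A$-special, since $((l-Z)^+,E_u)\geq(l,E_u)$ on its support. Therefore, if an $A$-special cycle exists, there is one which is $\leq Z$. If none exists, then every $A$-pointed cycle is $\leq Z$.

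\begin{lemma}\label{lem:CFHR}
Assume that there is no $A$-special cycle. Let $\cM$ be a line bundle on $\tX$, or on an effective cycle, with degree $-(A,E_u)$ on each component $E_u$. Then $H^1(\cM)=0$. If $q$ is a base point of $\cM$, then there is a cycle which is $A$-pointed at some $v$ with $q\in E_v$.
\end{lemma}
\begin{proof}
We may work on an effective cycle. If $H^1(\cM)\neq0$, duality gives some $l>0$ and a section of $\omega_l\otimes\cM^{-1}$ which vanishes identically on no component of $|l|$. Then $l$ is $A$-special.

If $q$ is a base point, then $H^1(\m_q\cM)\neq0$. We get such a section $\eta$ on $l\setminus\{q\}$, with $\m_q\eta$ regular. Necessarily $q\in|l|$. Suppose that $q$ is a singular point of the scheme $l$. Then $\m_q\subset\cO_{l,q}$ is not invertible, so in a local trivialization $\eta\,\m_q\subset\m_q$. Thus $\eta$ is integral over $\cO_{l,q}$ and regular on each $E_u$, so $l$ is again special. Hence $q$ is a smooth point of $l$, the section $\eta$ has a simple pole there, and $l$ is pointed.
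\end{proof}

\subsection{The new results}
If $Z$ is dominant and $H^1(\cL)=0$, then $H^0(\cL|_{N_i})$ is one dimensional. We denote a generator by $s_i$.

\begin{theorem}\label{th:tech}
(1) Assume that $Z$ is dominant, and let $\tX$ be a structure with $H^1(\cL)=0$. Then $\mult(X,o)\geq e$. Equality holds if and only if, for every $i$:
\begin{itemize}
\item[(E1)] $H^1(\cL(-N_i))=0$, that is, $s_i$ lifts to $\m$;
\item[(E2)] $\cL$ has no base point outside $|N|$;
\item[(E3)] $(Z+N_i,E_v)=0$ for each $E_v\subset|N_i|$ on which $s_i$ vanishes identically;
\item[(E4)] no zero of $s_i$ is a base point of $\cL(-N_i)$.
\end{itemize}

(2) If $\Gamma$ determines the multiplicity, then $Z$ is dominant and the multiplicity is $e$.

(3) If $\Gamma$ determines the multiplicity, then $H^1(\cL)=0$ on every structure.
\end{theorem}

Under (E1) and (E2), the base points of $\cL$ are exactly the zeros of the $s_i$.

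\begin{theorem}\label{th:crit}
If $\Gamma$ determines the multiplicity, then:
\begin{itemize}
\item[(a)] $Z$ is dominant, and there is no $A$-special cycle for $A=Z,Z+N_1,\dots,Z+N_r$;
\item[(b)] no cycle is $Z$-pointed at a vertex $v$ with $N_v=0$;
\item[(c)] if $0<F<N_i$ and $Z+F\in\cS$, then $(Z+N_i,F)=0$.
\end{itemize}
Conversely, assume (a)--(c). Then $\Gamma$ determines the multiplicity if and only if (E4) holds on every structure. This is automatic in each of the following cases:
\begin{itemize}
\item[(i)] $(Z,N)=0$;
\item[(ii)] $Z$ is reduced;
\item[(iii)] for each $i$, no cycle is $(Z+N_i)$-pointed at a vertex $v$ with $E_v\cap|N_i|\neq\emptyset$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:Artin}
The formula $\mult(X,o)=-Z^2$ holds for all structures on $\Gamma$ if and only if there is no $Z$-special and no $Z$-pointed cycle.
\end{corollary}

\section{Plumbing and regluing}\label{s:glue}

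\subsection{Plumbing}
A {\it cut} is a smooth curve germ transversal to $E$ at a smooth point of $E$.

\begin{lemma}[cf. \cite{Wi,PP}]\label{lem:plumb}
Let $A\in\cS\setminus\{0\}$.

(1) Some structure has a function with divisor $A+C$, where $C$ is a disjoint union of cuts.

(2) If there is an $A$-special cycle, then $H^1(\cO(-A))\neq0$ on some structure.

(3) If a cycle is $A$-pointed at $v$, then on some structure $\cO(-A)$ has a base point on $E_v$ which is a smooth point of $E$.
\end{lemma}
\begin{proof}
Choose curves $E_u$ of the prescribed genera, with a marked point $q_{uu'}$ for each edge at $u$. We shall choose line bundles $\mathcal N_u$ of degree $E_u^2$ on them. Near each marked point we choose a base coordinate $y$ and a fibre coordinate $x$. Then we plumb the total spaces by interchanging $x$ and $y$.

(1) Take a reduced divisor $\Sigma_u$ of degree $-(A,E_u)$ avoiding the marked points. Since ${\rm Pic}^0(E_u)$ is divisible, we can arrange that
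\[
\mathcal N_u^{-A_u}\simeq\cO_{E_u}\Big(\Sigma_u+\sum A_{u'}q_{uu'}\Big).
\]
The corresponding section is a function on the total space. After rescaling $x$ by a unit in $y$, it equals $x^{A_u}y^{A_{u'}}$ near $q_{uu'}$. These functions glue.

(2), (3) Let $l$ be the given cycle, and put $T=A+l$. For $E_u\subset|l|$ take a divisor $\Sigma_u$ of degree $(K+T,E_u)$ avoiding the marked points. We take it effective, except that $\Sigma_v=-p$ in case (3). Since $T_u\geq2$, we can arrange that
\[
\omega_{E_u}\otimes\mathcal N_u^{T_u-1}\simeq\cO_{E_u}\Big(\Sigma_u-\sum T_{u'}q_{uu'}\Big).
\]
This gives a meromorphic $2$-form on the total space. After rescaling $x$, it equals $\pm x^{-T_u}y^{-T_{u'}}dx\wedge dy$ near $q_{uu'}$, with the sign of our choice. The other $\mathcal N_u$ are arbitrary. The forms glue near $|l|$ and define a polar part with pole $l$. In case (2) it lies in $\cD_A(\emptyset)$. In case (3) it lies in $\cD_A(\{p\})\setminus\cD_A(\emptyset)$, so $p$ is a base point by \eqref{eq:len}.
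\end{proof}

\subsection{Regluing}
Let $p\in E_w$ be a smooth point of $E$. Take a small bidisc around $p$ with coordinates $(x,y)$, where $E_w=\{x=0\}$. Let $\tX^\circ$ be the complement in $\tX$ of the part $|y|\leq\epsilon$ of the bidisc. Let $\Phi_t$ be a holomorphic family of maps, defined near the annulus $\{x=0,\ \epsilon<|y|<2\epsilon\}$ and preserving $\{x=0\}$, with $\Phi_0={\rm id}$. Put $\xi=\partial_t\Phi_t|_{t=0}$.

Gluing the bidisc back to $\tX^\circ$ by $\Phi_t$ gives a structure $\tX_t$ on $\Gamma$ for small $t$. A function on $\tX_t$ is a function $g$ on $\tX^\circ$ such that $\Phi_t^*g$ extends over the bidisc. Sections on cycles are described in the same way. We write $\cL_t$, $\m_t$ and $(X_t,o)$ for the associated objects.

Suppose that $W$ avoids the bidisc. The sheaves $\cI_W\cL_t|_l$ form a flat family with proper support. So their $h^0$ and $h^1$ are upper semicontinuous, with constant difference. We say that such a number {\it drops} if it is smaller for all small $t\neq0$ than for $t=0$.

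Let $g$ be a section of $\cL|_l$ on the annulus, and let $\eta\in\cD(W)$ have pole $\leq l$. Denote by $\langle g,\eta\rangle$ the coefficient of $x^{-1}y^{-1}dx\wedge dy$ in $g\eta$. Up to a nonzero constant, this is the duality pairing of $\eta$ with the \v Cech class of $g$; cf. \cite{La72}.

\begin{lemma}\label{lem:obs}
If $\langle\xi(g),\eta\rangle\neq0$ for some $g\in H^0(\cI_W\cL|_l)$ and some $\eta\in\cD(W)$ with pole $\leq l$, then $h^0(\cI_W\cL|_l)$ and $h^1(\cI_W\cL|_l)$ drop.
\end{lemma}
\begin{proof}
Otherwise they are constant near $t=0$. By Grauert's base change theorem, $g$ then extends to a holomorphic family of sections $g_t$. Differentiating $\Phi_t^*g_t$ shows that $\xi(g)+\partial_tg_t|_{t=0}$ extends over the bidisc. So $\xi(g)$ is a coboundary, a contradiction.
\end{proof}

\subsection{Three particular regluings}
In the next three lemmas the centre $p$ is a general point of $E_w$.

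\begin{lemma}[Keeping a function]\label{lem:I}
Let $0\neq f\in\m$, and choose coordinates in which $f$ is a power of $x$. Let $g\in H^0(\cI_W\cL|_l)$, and let $\eta\in\cD(W)$ have pole $P\leq l$. Assume that $\partial_yg$ has order $Z_w+j$ along $E_w$, with $j<P_w$. Put $k=P_w-1-j$, and reglue by the flow of $\xi=x^ky^{-1}\partial_y$.

Then $h^1(\cI_W\cL|_l)$ drops, and $f$ is a function on $\tX_t$ with the same divisor. Moreover $\cL|_{l'}$ is unchanged whenever $l'_w\leq k$.
\end{lemma}
\begin{proof}
The number $\langle\xi(g),\eta\rangle$ is the product of the leading coefficients of $\partial_yg$ and $\eta$ at $p$, so it is nonzero. The flow fixes $x$, and it fixes $y$ modulo $x^k$.
\end{proof}

\begin{lemma}[Passing to a hyperplane]\label{lem:II}
Let $\eta\in\cD(\emptyset)$ have pole $\leq l$, with coefficient exactly $l_w\geq1$ at $w$. Put $V=H^0(\cL|_l)$. Assume that the least order $b=Z_w+j$ along $E_w$ of an element of $V$ satisfies $j<l_w$. Let $V_p\subset V$ be the hyperplane where the coefficient of $x^b$ vanishes at $p$. Put $k=l_w-1-j$, and reglue by
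\[
\Phi_t(x,y)=\big(x(1+tx^k/y)^{1/b},\,y\big).
\]
Then $\langle\xi(g),\eta\rangle\neq0$ for $g\in V\setminus V_p$. For small $t\neq0$ we have $H^0(\cL_t|_l)=V_p$, as spaces of sections over $\tX^\circ$. Moreover $\cL_t$ has a base point in the bidisc, namely $(0,0)$ if $l_w\geq2$ and $(0,-t)$ if $l_w=1$. Finally $\cL|_{l'}$ is unchanged whenever $l'_w\leq k$.
\end{lemma}
\begin{proof}
For $g=x^b\gamma(y)+O(x^{b+1})$ we have
\[
\Phi_t^*g\equiv g+t\,x^{b+k}\gamma(y)/y\pmod{x^{Z_w+l_w}}.
\]
If $\gamma(0)=0$, this extends over the bidisc and vanishes at the stated point. If $\gamma(0)\neq0$, then $\langle\xi(g),\eta\rangle\neq0$, so $h^0$ drops. The last assertion is clear from the formula for $\Phi_t$.
\end{proof}

\begin{lemma}[Keeping a form]\label{lem:III}
Let $\eta\in\cD(\emptyset)$ have pole $Q$ with $Q_w\geq1$. Assume that $H^0(\cL|_Q)\to H^0(\cL|_{E_w})$ has rank $\geq2$. Let $A\in L$ satisfy $A_w\geq Z_w+Q_w$ and $H^1(\cO(-A))\neq0$. Then under some regluing $h^1(\cL|_Q)$ drops, while $H^1(\cO(-A))$ stays nonzero.
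\end{lemma}
\begin{proof}
Take $0\neq\eta'\in\cD_A(\emptyset)$. If $\eta'$ has no pole along $E_w$, it survives any regluing at $p$, and we use Lemma \ref{lem:II}.

Otherwise, after changing the coordinate $y$, it is represented by $x^{-T}dx\wedge dy$ with $T>A_w$. Put $a=Z_w$, $k=Q_w-1$ and $n=T-Q_w>a$. The flow of
\[
\xi=x^k\big(ny^{-1}\partial_y-y^{-2}x\partial_x\big)
\]
preserves this form, so $\eta'$ survives. Let $\theta(y)$ be the leading coefficient of $\eta$. For $g=x^a\gamma(y)+\cdots$ in $H^0(\cL|_Q)$ we find
\[
\langle\xi(g),\eta\rangle=\big((n-a)\theta\gamma'-a\theta'\gamma\big)(p).
\]
If this vanished for all general $p$ and all $g$, then all the $\gamma$ would be proportional. This contradicts the assumption on the rank.
\end{proof}

\section{Proof of Theorem \ref{th:tech}{\it (1)}}\label{s:1}

\subsection{A formula for the multiplicity}
Take a general pair $g_1,g_2\in\m$. Write $\dv(g_1)=Z+F+B$, where $B$ is the strict transform and $F=Z_{max}-Z$. Let $J$ be the set of those $i$ for which $s_i$ lifts to $\m$, and put $N^*=\sum_{i\in J}N_i$. For $i\in J$ we have $g_1|_{N_i}\neq0$, and $g_2-c_ig_1\in H^0(\cL(-N_i))$ for a unique constant $c_i$.

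Define a rank two bundle
\[
\cE=\ker\Big(\cL\oplus\cL\to\bigoplus_{i\in J}\cL|_{N_i}\Big),\qquad(\alpha,\beta)\mapsto(\beta-c_i\alpha)_i.
\]
The first projection $\cE\to\cL$ is onto, with kernel $\cL(-N^*)$. The pair $\sigma=(g_1,g_2)$ is a section of $\cE$. Let $R$ be the divisorial part of its zero scheme. Then $N-N^*\leq R\leq F$.

As a section of $\cE(-R)$, $\sigma$ has finitely many zeros. Its first projection has zero divisor $(F-R)+B$. On this divisor $\sigma$ is therefore a section of $\cO(-Z-N^*-R)$, and on $B$ it equals $g_2$. Count its zeros on the components of the divisor, with multiplicities. The total is
\[
n=-(Z+N^*+R,F-R)+I(g_1,g_2)+(Z+N^*+R,Z+F)\geq0.
\]
Rearranging,
\begin{equation}\label{eq:main}
\mult(X,o)=-(Z,Z+N^*)-(R,2Z+N^*)-R^2+n.
\end{equation}

\subsection{The inequality}
We claim that $(2Z+N^*,E_v)\leq0$ for every $E_v\subset|F|$. If $E_v\subset|N|$, this follows from Lemma \ref{lem:N}.

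Otherwise $E_v$ is not tight, so $(Z,E_v)\leq-1$. Since $g_1$ vanishes on $E_v$ as a section of $\cL$, each $g_1|_{N_i}$ with $i\in J$ extends by zero to a section of $\cL|_{N^*+E_v}$. Thus $H^0(\cL|_{N^*+E_v})\to H^0(\cL|_{N^*})$ is onto. As $H^1(\cL|_{N^*+E_v})=0$, we get $H^1(\cO_{E_v}(-Z-N^*))=0$. Hence $(Z+N^*,E_v)\leq\chi(E_v)\leq1$, and the claim follows.

Since $N-N^*\leq R\leq F$, the claim gives
\[
-(R,2Z+N^*)\geq-2(Z,N-N^*)\geq-(Z,N-N^*).
\]
By \eqref{eq:main}, $\mult(X,o)\geq e-R^2+n\geq e$. Equality holds exactly when $R=0$ and $n=0$, that is, when $\sigma$ has no zero.

\subsection{The case of equality}
Suppose that $\sigma$ has no zero. Then $N^*=N$, which is (E1). Off $|N|$ we have $\cE=\cL\oplus\cL$, which gives (E2). Near $|N_i|$ we have $\cE\simeq\cL\oplus\cL(-N_i)$ and $\sigma=(g_1,g_2-c_ig_1)$. So $g_2-c_ig_1$ generates $\cL(-N_i)$ along the zero set of $s_i$. This gives (E3) and (E4).

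Conversely, assume (E1)--(E4). Then $\m=\C g_1\oplus H^0(\cL(-N_i))$. By (E3) and (E4), for general $g_2$ the section $g_2-c_ig_1$ has no zero on the zero set of $s_i$. By (E2), $g_1$ and $g_2$ have no common zero on $E\setminus|N|$. So $\sigma$ has no zero.\qed

\section{Proof of Theorem \ref{th:tech}{\it (2)}}\label{s:2}

\subsection{The choice of the structure}
Consider all pairs $(\tX,f)$ with $\dv(f)=Z+C$, where $C$ is a disjoint union of cuts $C_i$ through points $p_i\in E_{v(i)}$. Such pairs exist by Lemma \ref{lem:plumb}. Choose one which minimizes the finite sum
\[
\sum_{W\subset C\cap\Lambda}\ \sum_{0<l\leq\Lambda}h^1(\cI_W\cL|_l),
\]
where $W$ runs over all subschemes. Then none of these terms can drop under a regluing which keeps $f$.

From now on let $W$ be the largest subscheme of $C$ on which all sections of $\cL$ vanish. Put $P=P(W)$ and $Q=P(\emptyset)$. If $\eta\in\cD(W)$, then $f\eta$ lies in $\cD_0(\emptyset)$ and has the same pole. Hence $P\leq\Lambda$. By Lemma \ref{lem:P} we have $W\subset C\cap P$. Intersecting $f$ with a general element of $\m$ gives
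\begin{equation}\label{eq:upper}
\mult(X,o)\leq-Z^2+{\rm length}\,W\leq-(Z,Z+P).
\end{equation}

\subsection{The sections on $P$ and $Q$}
Near each point of $E$ there are coordinates adapted to $E\cup C$ with $f=x^ay^b$, where $a\geq1$ and $b\geq0$. Let $\varphi$ be the primitive monomial of which $f$ is a power. Thus $\varphi=x$ at a general point, and $\varphi=f=x^ay$ at $p_i$.

\begin{lemma}\label{lem:const}
(1) For $l=P$ and for $l=Q$ one has $H^0(\cL|_l)=f\cdot H^0(\cO_l)$. Each $h\in H^0(\cO_l)$ is locally a polynomial in $\varphi$. In particular, a nilpotent $h$ is a multiple of $f$ near each $p_i$.

(2) A nilpotent $h\in H^0(\cO_P)$ vanishes on $P-Q$. In particular, $P\leq Q+Z$.
\end{lemma}
\begin{proof}
(1) Write a section as $g=fh$, with $h\in H^0(\cO_l(C))$. If $l=P$, then $g$ is a section of $\cI_W\cL|_P$ by Lemma \ref{lem:P}. Apply Lemma \ref{lem:I} with an $\eta$ whose pole is exactly $l$. By minimality, $\partial_yh=0$ in $\cO_l$ at the general point of each component.

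The sheaf $\cO_l(C)$ has no sections with finite support. So at every point $h$ is killed by $\partial_y$ if $b=0$, and by $ay\partial_y-bx\partial_x$ if $b\geq1$. Comparing monomials shows that $h$ is a polynomial in $\varphi$. In particular it has no pole along $C$.

(2) Take $\eta\in\cD(W)$ with pole $P$. By (1), $h\eta$ is regular at each $p_i$. So $h\eta\in\cD(\emptyset)$, and its pole is $\leq Q$. For the last assertion take $h=f$.
\end{proof}

\subsection{The case $Q=0$}
Here $H^1(\cL)=0$. For $l>0$ we get $\chi_Z(l)=h^0(\cL|_l)\geq1$, because of the section $f$. So $Z$ is dominant.

By Lemma \ref{lem:const}, $H^0(\cO_P)$ has no nonzero nilpotents, and $h^0(\cL|_{P'})=1$ for each connected component $P'$ of $P$. These components are therefore tight, and $P\leq N$. Now \eqref{eq:upper} and part {\it (1)} give $\mult(X,o)=e$.

It remains to show that {\it if $Q\neq0$, then some structure has multiplicity greater than $-(Z,Z+P)$}. By \eqref{eq:upper}, $\Gamma$ then does not determine the multiplicity.

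\subsection{The case $Q\neq0$. The new structure}\label{ss:new}
Fix $E_w\subset|Q|$. Let $Q_0$ and $P_0$ be the connected components of $Q$ and $P$ which contain it. Reglue as in Lemma \ref{lem:II}, with $l=Q_0$, $j=0$ and $k=Q_w-1$, in coordinates with $f=x^{Z_w}$. The other components of $Q$ and $P$ are not affected. For a suitable small $t\neq0$ the following three facts hold.

\smallskip
{\it (A) The sections of $\cL_t|_{Q_0}$ are the $fh$ with $h\in H^0(\cO_{Q_0})$ nilpotent.} Indeed, these form the hyperplane $V_p$.

\smallskip
{\it (B) Let $\n$ be the nilradical of $H^0(\cO_{P_0})$. Put $\n'=\{h\in\n:\ord_{E_w}h\geq P_w-k\}$. Then $f\n'$ is a subspace of codimension $\leq1$ in $H^0(\cL_t|_{P_0})$.}

Indeed, $\Phi_t$ fixes the elements of $f\n'$ modulo $x^{Z_w+P_w}$, so they remain sections. By Lemma \ref{lem:obs}, applied to $f$, the number $h^0(\cL|_{P_0})=1+\dim\n$ drops. By Lemma \ref{lem:const}, each $h\in\n$ is near $p$ a polynomial in $x$ of order $\geq P_w-k-1$. So $\n'$ has codimension $\leq1$ in $\n$.

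\smallskip
{\it (C) The strict transform of every nonzero $g\in\m_t$ meets $|Q_0|$.}

Otherwise $g$ trivializes $\cO_{Q_0}(-G)$, where $G$ is the compact part of its divisor. The regluing does not change the scheme $Q_0$, since $\Phi_t$ is the identity modulo $x^{k+1}$. It twists $\cO_{Q_0}(-G)$ by $\exp(G_wc(t)/Z_w)$, where
\[
c(t)=[\log(1+tx^k/y)]\in H^1(\cO_{Q_0}).
\]
The class $c'(0)$ pairs nontrivially with $f\eta$, where $\eta$ is the polar part used in Lemma \ref{lem:II}. So $c$ is not constant. The kernel of $\exp:H^1(\cO_{Q_0})\to{\rm Pic}(Q_0)$ is countable, and so is the set of possible cycles $G$. Hence (C) holds outside a countable set of values of $t$.

\subsection{The multiplicity of the new structure}
Take a general pencil in $\m_t$. By (B) it has a basis $g_1,g_2$ with $g_2|_{P_0}\in f\n'$. Write $\dv(g_1)=Z+\Theta$ and $\dv(g_2)=G+B$, where $B$ is the strict transform. By (A), the effective divisor $\Theta$ contains $|Q_0|$. Since $B\cdot Z=-(G,Z)=\sum_iG_{v(i)}$, we have
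\begin{equation}\label{eq:sum}
\mult(X_t,o)=\sum_iG_{v(i)}+B\cdot\Theta.
\end{equation}

Fix $i$, and put $v=v(i)$, $a=Z_v$ and $m=a+P_v-G_v$. We claim that
\begin{equation}\label{eq:loc}
(B\cdot\Theta)_{p_i}\geq m,\quad\text{with strict inequality if }p_i\in B\cap|Q_0|.
\end{equation}
This is clear if $m\leq0$, so let $m\geq1$. Near $p_i$ write $f=x^ay$, $g_1=x^a\theta$ and $g_2=x^{G_v}\beta$.

Suppose that $p_i\notin|P_0|$. On the component of $P$ through $p_i$, both $g_1$ and $g_2$ are multiples of $f$. As $m\leq P_v$, we get $\theta,\beta\in(y,x^m)$, and \eqref{eq:loc} follows.

Suppose that $p_i\in|P_0|$. Then $g_2\in(f^2,x^{a+P_v})$. Hence $\beta\in(y^2,x^m)$ and $G_v\geq2a$. By Lemma \ref{lem:const}{\it (2)}, $m\leq P_v-a\leq Q_v$. On $Q$ the section $g_1$ is a multiple of $f$, so $\theta\in(y,x^m)$. Thus the intersection number is at least $m$. If $p_i\in|Q_0|$, then (A) gives $\theta\in(y^2,x^m)$, and it is at least $2m$. This proves \eqref{eq:loc}.

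By (C), $B$ meets $|Q_0|$. If it does so at some $p_i$, then \eqref{eq:loc} is strict there. Any other meeting point adds a positive term to $B\cdot\Theta$. So \eqref{eq:sum} gives
\[
\mult(X_t,o)>\sum_i(Z+P)_{v(i)}=-(Z,Z+P).
\]
This ends the proof of part {\it (2)}.\qed

\section{Proof of Theorem \ref{th:tech}{\it (3)}}\label{s:3}

\subsection{Raising or lowering the multiplicity}
The following statement needs no genericity assumption.

\begin{proposition}\label{prop:RL}
Assume that on some structure $\m\to H^0(\cL|_{E_w})$ has rank $\geq2$, and $E_w\subset|P(\emptyset)|$. Then $\Gamma$ does not determine the multiplicity.
\end{proposition}
\begin{proof}
The assumptions persist under blow ups, since polar parts pull back. So we may assume that $\m\cO=\cO(-M)$. Then $\mult(X,o)=-M^2$ and $M_w=Z_w$. We take $\Lambda\geq M$.

A general pair $g_1,g_2\in\m$ generates $\cO(-M)$. For almost all $c\in\C$, the strict transform $C_c$ of $g_2-cg_1$ is a disjoint union of cuts, $-(M,E_v)$ of them on $E_v$. Different $C_c$ are disjoint. All sections of $\cL$ vanish on $W_c=C_c\cap(M-Z)$. Since $P(W_c)\leq\Lambda$, there is an infinite set of values $c$ with the same cycle $P=P(W_c)$. Put $Q=P(\emptyset)\leq P$.

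\smallskip
{\it Case $P_w=Q_w$.} By Lemma \ref{lem:P}, each section of $\cL|_P$ vanishes on infinitely many $W_c$. Hence it vanishes on $(M_v-Z_v)E_v$ whenever $(M,E_v)<0$.

Reglue as in Lemma \ref{lem:II}, with $l=P$ and $j=0$. Let $M'$ be the maximal ideal cycle of $\tX_t$. Since $H^0(\cL_t|_P)\subset H^0(\cL|_P)$, we have $M'_v\geq M_v$ whenever $(M,E_v)<0$. Therefore $d=(M-M')^+$ satisfies
\[
d^2\geq(d,M-M')=-(d,M')\geq0,
\]
and so $M'\geq M$. If $M'=M$, then the base point of $\cL_t$ in the bidisc is a base point of $\cO(-M')$. In either case \eqref{eq:Wa} gives $\mult(X_t,o)>-M^2$.

\smallskip
{\it Case $P_w>Q_w$.} Fix one of the values $c$, and put $f=g_2-cg_1$, $C=C_c$ and $W=W_c$. By the assumption on the rank, Lemma \ref{lem:I} applies to some $g\in\m$, with $l=\Lambda$, $j=0$ and $k=P_w-1\geq Q_w$.

Then $h^1(\cI_W\cL)$ drops, while $\cL|_Q$ is unchanged. So $h^1(\cL_t)\geq h^1(\cL|_Q)=h^1(\cL)$, and equality holds by semicontinuity. By \eqref{eq:len}, some element of $\m_t$ does not vanish on $W$. In other words, it has order $<M_v$ on some cut of $C$, where $E_v$ is the component meeting that cut.

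Since $h^0(\cL_t|_\Lambda)$ is constant, $g_1|_\Lambda$ extends to a holomorphic family of sections. Their lifts to $\m_t$ have order $\leq M_v$ on every cut of $C$, for small $t$. Hence a general $g'\in\m_t$ satisfies $\mult(X_t,o)\leq I(f,g')<-M^2$.
\end{proof}

\subsection{The setup}\label{ss:setup}
Assume that $\Gamma$ determines the multiplicity. By parts {\it (1)} and {\it (2)}, $Z$ is dominant, and (E1)--(E4) hold on every structure with $H^1(\cL)=0$.

Suppose that structures with $H^1(\cL)\neq0$ exist. Among them choose $\tX$ minimizing $\sum_{0<l\leq\Lambda}h^1(\cL|_l)$. Take $0\neq\eta\in\cD(\emptyset)$ whose pole $Q$ has connected support. By minimality:
\begin{equation}\label{eq:drop}
\text{if $h^1(\cL|_Q)$ drops under a regluing, then $H^1(\cL_t)=0$ and $\tX_t$ satisfies (E1)--(E4).}
\end{equation}

Call a vertex $v$ {\it neutral} if $E_v\subset|N_i|$ and $(Z+N_i,E_v)=0$ for some $i$. Under (E1)--(E3), every fixed component of $\cL$ is neutral.

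The cycle $Q$ is $Z$-special, so $2\chi(Q)\leq(Z,Q)\leq0$. If all its vertices were neutral, they would belong to a single $N_i$. Then $\chi_{Z+N_i}(Q)=\chi(Q)\leq0$, contrary to Lemma \ref{lem:N}. We fix $E_w\subset|Q|$ with $w$ not neutral. We shall show that Proposition \ref{prop:RL} applies to $w$, which is a contradiction.

\subsection{The sections on $Q$}
Put $V=H^0(\cL|_Q)$. It is nonzero, since $\chi_Z(Q)\geq1$. So Lemma \ref{lem:II} applies along some component of $Q$. By \eqref{eq:drop}, $E_w$ is not a fixed component of the resulting $\cL_t$. As $H^0(\cL_t|_Q)\subset V$, the space $V$ restricts nontrivially to $E_w$.

Now apply Lemma \ref{lem:II} at a general point $p\in E_w$, with $j=0$. For the same reason $V_p$ restricts nontrivially to $E_w$. Hence
\begin{equation}\label{eq:rank}
V\to H^0(\cL|_{E_w})\quad\text{has rank }\geq2.
\end{equation}
Moreover $\cL_t$ has a base point in the bidisc. So $E_w\subset|N_i|$ for some $i$, by (E2).

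We also have $Q_w\leq N_w$. Indeed, otherwise $k=Q_w-1\geq N_w\geq1$, and this regluing does not change $\cL|_{N_i}$. The generator $s_i$ of $H^0(\cL_t|_{N_i})$ is then independent of $p$. It vanishes at $p$, which is a base point of $\cL_t$. As $p$ is general, $s_i$ vanishes on $E_w$, and $w$ is neutral by (E3). This contradicts the choice of $w$.

\subsection{The global sections}
Suppose that $H^1(\cL(-N_i))\neq0$ on $\tX$. By \eqref{eq:rank} and $Q_w\leq N_w$, Lemma \ref{lem:III} applies with $A=Z+N_i$. It gives a regluing under which $h^1(\cL|_Q)$ drops and (E1) fails, contrary to \eqref{eq:drop}. So $H^1(\cL(-N_i))=0$.

Consequently $\m\to H^0(\cL|_{N_i})$ is onto, and $h^0(\cL|_{N_i})=1+h^1(\cL)\geq2$.

Suppose that $\m\to H^0(\cL|_{E_w})$ has rank $\leq1$. Then some $f\in\m$, viewed as a section of $\cL$, is nonzero on $N_i$ but vanishes on $E_w$. By \eqref{eq:rank} and Lemma \ref{lem:I}, some regluing keeps $f$ and makes $h^1(\cL|_Q)$ drop. On $\tX_t$ we can take $s_i=f|_{N_i}$, and this section vanishes on $E_w$. By (E3), $w$ is neutral, which is false.

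So the rank is at least two, and Proposition \ref{prop:RL} applies.\qed

\section{Proofs of the remaining statements}\label{s:crit}

\subsection{Theorems \ref{th:B} and \ref{th:A}}
Theorem \ref{th:B} follows from Theorem \ref{th:tech}{\it (2)--(3)} and \eqref{eq:pg}. By Lemma \ref{lem:plumb}{\it (2)}, it implies that a graph which determines the multiplicity has no $Z$-special cycle.

Now let $\Gamma$ be such a graph, and assume that it is numerically Gorenstein. This means that $-K$ is numerically equivalent to some $Z_K\in L$. Put $l=(Z_K-Z)^+$. For $E_v\subset|l|$ we have
\[
(K+l+Z,E_v)=((Z-Z_K)^+,E_v)\geq0.
\]
Hence $l=0$, that is, $Z_K\leq Z$. This inequality descends to the minimal resolution, where $Z_K$ is antinef. There we get $Z_K=0$ or $Z_K=Z$. These equalities characterize the rational double points and the minimally elliptic singularities, which together are the Gorenstein singularities with $p_g\leq1$ \cite{La77}. The converse is given by the formulae of Artin and Laufer.\qed

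\subsection{Theorem \ref{th:crit}. Necessity}
By Theorem \ref{th:tech}, every structure satisfies $H^1(\cL)=0$ and (E1)--(E4). So (a) and (b) follow from Lemma \ref{lem:plumb}{\it (2)--(3)}.

For (c), use Lemma \ref{lem:plumb}{\it (1)} to find a function whose divisor has compact part $Z+F$. It restricts to a nonzero multiple of $s_i$ which vanishes on $|F|$. Now apply (E3).

\subsection{Theorem \ref{th:crit}. Sufficiency}
Assume (a)--(c), and take any structure. Lemma \ref{lem:CFHR} gives $H^1(\cL)=0$, (E1) and (E2). Let $F<N_i$ be the largest cycle on which $s_i$ vanishes. By (E1), $Z+F=Z_{max}\wedge(Z+N_i)\in\cS$. So (c) gives (E3). By Theorem \ref{th:tech}, $\Gamma$ determines the multiplicity exactly when (E4) always holds.

In case (iii), (E4) follows from Lemma \ref{lem:CFHR}.

In case (i), $Z$ is orthogonal to every component of $N_i$. If $F>0$, then
\[
(Z+N_i,F)=F^2+(N_i-F,Z+F)<0,
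\]
contrary to (c). So $F=0$. Since $\cL$ has degree zero on each component of $N_i$, the section $s_i$ has no zeros.

In case (ii), suppose that a zero $q$ of $s_i$ is a base point of $\cL(-N_i)$. Then there is a cycle $l\leq Z=E$ which is $(Z+N_i)$-pointed at some $v$ with $q\in E_v$.

First assume that $l_1=l\wedge N_i>0$. We have $l+N_i=l_1+l\vee N_i$, and $(l\vee N_i,E_u)\leq(Z,E_u)$ for $E_u\subset|l_1|$. Hence
\[
(K+l_1+2Z,E_u)\geq-\delta_{uv}\quad\text{for all }E_u\subset|l_1|.
\]
Take a minimal reduced cycle $l_2>0$ with this property for some vertex $v'$ in place of $v$. It is not $Z$-special. So $E_{v'}\subset|l_2|$, $(Z,E_{v'})=0$ and $(K+l_2,E_{v'})=-1$. Thus $E_{v'}$ is rational and meets $l_2-E_{v'}$ exactly once. But then $l_2-E_{v'}$ has the same property, a contradiction.

So $l$ and $N_i$ have no common component. As $E_v$ meets $|N_i|$, we get $N_v=0$. Choose a general point $p\in E_v$. We construct a line bundle $\cM$ on the nodal curve $l+N_i$, with the same degrees as $\cL$, which has $p$ as a base point. By Lemma \ref{lem:CFHR} this contradicts (b).

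On $l$ take $\omega_l(l\cap N_i+p-\Sigma)$. Here $\Sigma$ is a general effective divisor, of degree $(K+l+Z+N_i,E_u)+\delta_{uv}$ on $E_u$. The sections of this bundle are $1$-forms, whose residues at $p$ and at the points of $l\cap N_i$ add up to zero.

If $l\cap N_i=\{q\}$, take $\cL|_{N_i}$ on $N_i$. Otherwise take on $N_i$ the bundle of a general effective divisor with the required degrees. By Lemma \ref{lem:CFHR} it has only one section up to scalars, and this section is nonzero at the points of $l\cap N_i$. There are at least two such points. So we can glue the bundles in such a way that the residues matching this section add up to zero. In both cases every section of $\cM$ vanishes at $p$.\qed

\subsection{Corollary \ref{cor:Artin}}
By \eqref{eq:Wa}, $\mult(X,o)=-Z^2$ exactly when $\cL$ has no base point. If there are no special or pointed cycles, this always holds by Lemma \ref{lem:CFHR}. Conversely, Theorem \ref{th:crit}{\it (a)} excludes special cycles, and Lemma \ref{lem:plumb}{\it (3)} excludes pointed ones.\qed

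\section{Examples}\label{s:ex}

\subsection{Graphs which do not determine the multiplicity}

\begin{example}
Let $2\leq a<b<c$ be pairwise coprime. The geometric genus of $x^a+y^b+z^c=0$ is the number of triples of positive integers with $i/a+j/b+k/c\leq1$. It is at least two unless $(a,b,c)$ is $(2,3,5)$, $(2,3,7)$ or $(2,3,11)$. By Theorem \ref{th:A}, these three are the only Brieskorn spheres $\Sigma(a,b,c)$ which determine the multiplicity.
\end{example}

\begin{example}
Let $E$ be one curve of genus $g$ with $E^2=-d$. A $Z$-special cycle exists exactly when $d\leq2g-2$, and $E$ is $Z$-pointed exactly when $d=2g-1$. In the latter case $N=0$ unless $g=1$. So the graph determines the multiplicity if and only if $d\geq2g$ or $g=d=1$.

For $d=2g-1\geq3$ every structure has $p_g=g$. Thus a graph may determine the geometric genus without determining the multiplicity.
\end{example}

\subsection{Graphs which determine it, with large geometric genus}

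\begin{example}
Take a star-shaped tree of rational curves, with a central $(-b)$-curve $E_0$, $b\geq2$, and $2b$ further curves of self-intersection $-4$. The link is a rational homology sphere, and $Z=E+E_0$.

Let $0<l\leq Z$. If $l$ contains a $(-4)$-curve $E_u$, then $(K+l+Z,E_u)\leq-2$. Otherwise $(K+l+Z,E_0)\leq-2$. By Corollary \ref{cor:Artin} and Theorem \ref{th:B}, every structure has multiplicity $4b$ and $p_g=b-1$.
\end{example}

\begin{example}
Let two rational curves meet in $g+1\geq2$ points, with $E_1^2=-2g-1$ and $E_2^2=-g-1$. Then $Z=E$, $(Z,E_1)=-g$ and $(Z,E_2)=0$. None of $E_1$, $E_2$, $E$ is $Z$-special. So there is no special cycle for $Z$ or for $2Z$. Hence $H^1(\cL)=0$ on every structure, and the function of Lemma \ref{lem:plumb}{\it (1)} shows that $Z$ is dominant.

Since $\chi_Z(E)=1$, we have $N=E$, so (a) and (b) hold. Neither $Z+E_1$ nor $Z+E_2$ lies in $\cS$, so (c) holds too. By Theorem \ref{th:crit}, every structure has $p_g=g$ and multiplicity $2g=-2Z^2$. Thus the correction to Artin's formula, which is at most one in Laufer's theorem, can be arbitrarily large and still topological.
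\end{example}

\end{document}
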